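\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\newcommand\CC{{\mathbf C}}
\newcommand\RR{{\mathbf R}}
\newcommand\ZZ{{\mathbf Z}}
\newcommand\T{{\mathbf T}}
\newcommand\db{\overline\partial}
\newcommand\cD{{\mathcal D}}
\newcommand\cH{{\mathcal H}}
\newcommand\cP{{\mathcal P}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\supp}{supp}
\newcommand\step[1]{\smallskip\noindent{\em #1}\ }

\begin{document}

\title[Weak and strong extensions of $\db$]
{Weak and strong extensions of $\db$ on the Hartogs triangle
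and on pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the weak and strong maximal extensions of $\db$ in the
Sobolev space $W^{r,p}$ of the Hartogs triangle $\T$, $r\in\RR$,
$1<p<\infty$, agree if and only if $r-4/p$ is an integer. The
$\db$-equation is solvable in all of these spaces, and $\db$ has closed
range in $L^2$ on the annulus between a pseudoconvex domain and $\T$.
This settles two problems of Burchard, Flynn, Lu and Shaw. On an
arbitrary bounded pseudoconvex domain, the two extensions in $L^2$ agree
in all degrees if and only if they have the same kernel on functions.
We decide this condition for the generalized Hartogs triangles, and show
that it can fail on a pseudoconvex chord-arc domain.
\end{abstract}

\maketitle

\noindent{\sc Mathematics Subject Classification} (2020): 32W05, 35N15.

\section{\bf Introduction}

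The Hartogs triangle $\T=\{(z,w)\in\CC^2\mid |z|<|w|<1\}$ is a bounded
pseudoconvex domain whose boundary is Lipschitz except at the origin.
This one point changes the boundary behavior of the Cauchy-Riemann
equation. For instance, $\db u=f$ can be solved in each H\"older class
$C^{k,\alpha}$, but not in $C^\infty(\overline\T)$ (see \cite{CC,MM}).

The Cauchy-Riemann operator has two natural maximal realizations. The
weak one, $\db$, is defined through distributions. The strong one,
$\db_s$, is the closure of the operator on forms that are smooth up to
the boundary. On Lipschitz domains they coincide by the Friedrichs lemma
\cite{H65}. Burchard, Flynn, Lu and Shaw proved that $\T$ is a chord-arc
domain and a Sobolev extension domain, and that $\db=\db_s$ in $L^2(\T)$
\cite[Theorem 3.13]{BFLS}. They asked whether the $L^2$ Dolbeault
cohomology of an annulus with hole $\overline\T$ is Hausdorff (the Dollar
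Bill problem, their Problem 1), and whether $\db u=f$ is solvable in
$W^{r,2}(\T)$ for $r>0$ (their Problem 2).

Weighted Sobolev estimates on $\T$ were obtained by Chakrabarti and Shaw
\cite{CS}. Without weights, the equation was solved in $L^p$ for $p\ge4$
by Zhang \cite{Zh}, in $W^{k,p}$ for positive integers $k$ and $p>4$ by
Pan and Zhang \cite{PZ}, and recently in $L^p$ for $1<p<\infty$ by Khanh
and Nguyen \cite{KN}. These results do not reach $W^{1,2}$, which is the
space needed for the Dollar Bill problem.

Our first main result treats the whole Sobolev scale. For $r\in\RR$ and
$1<p<\infty$,
$$
\db=\db_s\ \text{ in } W^{r,p}(\T)
\quad\Longleftrightarrow\quad r-\frac4p\in\ZZ
$$
(Theorem \ref{th:WS}). Thus the theorem of \cite{BFLS} extends to
$W^{r,2}$ exactly for integer $r$, and to $L^p$ exactly for
$p=\frac43,2,4$. In the remaining cases we compute the gap between the
two domains. We also solve $\db u=f$ in $W^{r,p}(\T)$ for all $r$ and $p$
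(Theorem \ref{th:solve}), and determine the corresponding cohomology of
the annulus (Theorem \ref{th:annulus}). This answers Problems 1 and 2 of
\cite{BFLS} affirmatively. The results on $\T$ itself are proved in all
dimensions.

Our second main result concerns $L^2$ on an arbitrary bounded
pseudoconvex domain, with no assumption on the boundary. We prove that
$\db=\db_s$ in all degrees if and only if the Bergman space lies in the
domain of $\db_s$ (Theorem \ref{th:criterion}). It follows that the two
extensions agree on $\{|z|^\gamma<|w|<1\}$ if and only if $\gamma$ or
$1/\gamma$ is an integer (Theorem \ref{th:gamma}). One might hope to
replace the condition on the Bergman space by the geometric properties
established for $\T$ in \cite{BFLS}. This is impossible: a pseudoconvex
domain in $\CC^3$ can have all of them while $\db\ne\db_s$
(Theorem \ref{th:chordarc}).

\smallskip
The paper is organized as follows. Section 2 describes how Sobolev
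functions behave under dilation toward the origin. The point of view goes
back to Kondrat'ev's work on conical points \cite{Ko}.

In Section 3 we solve $\db$ on dyadic shells, using the estimates of Yao
and Zhang on product domains \cite{YZ}, and glue the solutions by
splitting Laurent series. The place of the splitting depends on $r$ and
$p$, much like the power of $w$ used in \cite{KN}. We then compare $\db$
and $\db_s$.

Section 4 contains the $L^2$ results. It rests on H\"ormander's weighted
estimate and does not use the Sobolev theory. Section 5 treats the annulus
by the duality method of \cite{LS,CLS,BFLS}. Section 6 lists some
questions that remain open.

\section{\bf Sobolev spaces near the vertex}

\subsection{Notation}
In Sections 2 and 3 we allow a more general base than the disc. Let
$n\ge2$, and let $D\subset\CC^{n-1}$ be a product of bounded domains, each
of which is either planar with Lipschitz boundary or strongly pseudoconvex
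with $C^2$ boundary. Write $x=(z,w)\in\CC^{n-1}\times\CC$ and set
$$
\T(a,b):=\{(\zeta w,w)\mid \zeta\in D,\ a<|w|<b\},
$$
$\T:=\T(0,1)$, and $\T_\infty:=\T(0,\infty)$. The Hartogs triangle is the
case where $D$ is the unit disc. The boundary of $\T$ is Lipschitz away
from the origin.

Fix $r\in\RR$, $1<p<\infty$, and an integer $N>|r|$, and put
$$
\sigma:=r-\frac{2n}{p}.
$$
Let $W^{r,p}(\CC^n)$ be the Bessel potential space. For an open set $U$,
let $W^{r,p}(U)$ be the space of restrictions to $U$, with the quotient
norm $\|\cdot\|_U$. These spaces are reflexive. On the Hartogs triangle,
for $r=0,1,2,\dots$, they are the usual Sobolev spaces by the extension
theorem of \cite{BFLS}. We write $W$ for $W^{r,p}$ and $\|\cdot\|$ for
$\|\cdot\|_\T$, also for forms. Smooth forms on $\overline U$ are
restrictions of smooth forms on $\CC^n$.

Let $\cP_M$ denote the polynomials in $x,\bar x$ of degree at most $M$, or
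the forms with such coefficients. Let $\tau_\delta(x):=\delta x$, so that
$\tau_\delta^*f=\delta^qf(\delta\,\cdot)$ for a $(0,q)$-form $f$. Let
$\pi_mf$ be the mean over $\theta\in[0,2\pi]$ of $e^{-im\theta}$ times the
pullback of $f$ under $x\mapsto e^{i\theta}x$. The operator $\pi_m$ is
bounded on $W(\T(a,b))$ uniformly in $m\in\ZZ$, and commutes with $\db$
and $\tau_\delta^*$. For holomorphic $h$, the series $\sum\pi_mh$ is the
Laurent series in $w$ at fixed $\zeta=z/w$.

Fix a smooth function $\chi$ of $|w|$ with $\chi=1$ for $|w|\le\frac1{32}$
and $\chi=0$ for $|w|\ge\frac1{16}$. Set $\chi_j:=\tau_{2^j}^*\chi$ and
$\phi_j:=\chi_{j-1}-\chi_j$. Then $\phi_0$ is supported where
$\frac1{32}\le|w|\le\frac18$, and on $\T$
\begin{equation}\label{eq:partition}
\chi_j=\sum_{i>j}\phi_i,\qquad 1-\chi_j=\sum_{i=-4}^{j}\phi_i
\qquad(j\ge0).
\end{equation}
Products with cut-off functions are extended by zero.

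Most of our approximations rely on the following observation.

\begin{lemma}\label{le:weak}
Let $X$ be a reflexive Banach space, continuously included in the currents
on an open set. Let $Y\subset X$ be a closed subspace and $f\in X$.
Suppose that $f-e_\delta\in Y$, where $e_\delta$ is bounded in $X$ and
tends to zero as a current when $\delta\to0$. Then $f\in Y$.
\end{lemma}

\begin{proof}
Every weak limit point of $e_\delta$ is zero, and $Y$ is weakly closed.
\end{proof}

\subsection{Dilations}
Given a ball $B_0$, choose $\theta_\alpha\in C_0^\infty(B_0)$ dual to a
basis $\{m_\alpha\}$ of $\cP_N$. Define
$$
\Pi u:=\sum\langle u,\theta_\alpha\rangle m_\alpha,\qquad
\Pi'v:=\sum\langle v,m_\alpha\rangle\theta_\alpha ,
$$
where $v$ has compact support.

\begin{lemma}\label{le:scale}
Let $\psi\in C_0^\infty(\CC^n)$. For $u\in W(\CC^n)$ and $0<\delta\le1$,
\begin{align}
\|\psi(I-\Pi)\tau_\delta^*u\|_{\CC^n}
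&\le C\delta^{\sigma}\|u\|_{\CC^n},\label{eq:in}\\
\|\tau_{1/\delta}^*(I-\Pi')(\psi u)\|_{\CC^n}
&\le C\delta^{-\sigma}\|u\|_{\CC^n}.\label{eq:out}
\end{align}
\end{lemma}

\begin{proof}
Let $B$ be a ball containing $B_0$ and $\supp\psi$. By the Poincar\'e
inequality, $\|(I-\Pi)v\|_{W^{N,p}(B)}\le C\|\nabla^Nv\|_{L^p(B)}$. This
gives \eqref{eq:in} with $r$ replaced by $N$.

If $u=\sum_{|\alpha|\le N}\partial^\alpha g_\alpha$ with $g_\alpha\in L^p$,
then $\tau_\delta^*u=\sum\delta^{-|\alpha|}\partial^\alpha
\tau_\delta^*g_\alpha$. Since $\psi(I-\Pi)$ is bounded on $W^{-N,p}$, this
gives \eqref{eq:in} with $r$ replaced by $-N$. Complex interpolation
yields \eqref{eq:in}.

The operator in \eqref{eq:out} is $\delta^{2n}$ times the transpose of the
operator in \eqref{eq:in}. Applying \eqref{eq:in} on $W^{-r,p'}$ bounds
its norm by $C\delta^{2n-r-2n/p'}=C\delta^{-\sigma}$.
\end{proof}

\begin{lemma}\label{le:vertex}
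Let $f\in W(\T)$ be a $(0,q)$-form and $0<\delta\le1$.
\begin{enumerate}
\item We have
$\dist(\tau_\delta^*f,\cP_N)\le C\delta^{\sigma+q}\|f\|$, where the
distance is taken in $W(\T)$. As $\delta\to0$, the distance is
$o(\delta^{\sigma+q})$.
\item If $f=0$ for $|w|>\frac12$, then $\tau_{1/\delta}^*f$, extended by
zero, satisfies $\|\tau_{1/\delta}^*f\|\le C\delta^{-\sigma-q}\|f\|$. This
also holds for $1\le\delta\le16$.
\item There is a polynomial form $P$, with coefficients of degree less
than $\sigma$ ($P=0$ if $\sigma\le0$), such that $\|P\|\le C\|f\|$ and
$$
\|\tau_\delta^*(f-P)\|\le C(1+|\log\delta|)\,\delta^{\sigma+q}\|f\|.
$$
If $\db f=0$, then $\db P=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to prove the estimates for $q=0$. Let $\tilde f$ be an
extension of $f$ to $\CC^n$ of comparable norm.

(1) Apply \eqref{eq:in} to $\tilde f$, with $\psi=1$ near $\overline\T$.
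For smooth $f$ the distance is $O(\delta^{N+1})$ by Taylor's formula.
Since $N+1>\sigma$ and smooth functions are dense, the second claim
follows.

(2) Choose $B_0$ disjoint from $\overline{\T_\infty}$. Choose $\psi$
supported in $\{|w|<1\}$ and equal to $1$ near
$\overline\T\cap\{|w|\le\frac12\}$. On $\T_\infty$, the distribution
$(I-\Pi')(\psi\tilde f)$ is the extension of $f$ by zero. Now apply
\eqref{eq:out}. The range $1\le\delta\le16$ is trivial.

(3) Let $\|f\|=1$, and let $P_j\in\cP_N$ be nearest to
$\tau_{2^{-j}}^*f$. By (1),
$P_{j+1}-\tau_{1/2}^*P_j=O(2^{-j\sigma})$. Write the homogeneous part of
degree $k$ of $P_j$ as $2^{-jk}a_j^k$. Then
$$
a_0^k=O(1),\qquad a_{j+1}^k-a_j^k=O(2^{j(k-\sigma)}).
$$
If $k<\sigma$, then $a_j^k$ has a limit $a^k$, and
$2^{-jk}(a_j^k-a^k)=O(2^{-j\sigma})$. If $k\ge\sigma$, then
$2^{-jk}a_j^k=O((1+j)2^{-j\sigma})$. Hence $P:=\sum_{k<\sigma}a^k$
satisfies the estimate for $\delta=2^{-j}$, and therefore for all
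$\delta$.

If $f$ is a closed $(0,q)$-form, then
$\tau_\delta^*\db P=-\db\tau_\delta^*(f-P)$ is
$O(\delta^{\sigma+q}|\log\delta|)$ in $W^{r-1,p}(\T)$. But it is a
polynomial in $\delta$ of degree less than $\sigma+q$. So it vanishes.
\end{proof}

For $m\in\ZZ$, let $\cH_m$ be the space of holomorphic functions in
$W(\T)$ of the form $w^mg(z/w)$. Let $\cQ_m\subset\cH_m$ be the space of
homogeneous holomorphic polynomials of degree $m$, with $\cQ_m=0$ for
$m<0$.

\begin{lemma}\label{le:homog}
If $m\le\sigma$, then $\cH_m=\cQ_m$. If $m>\sigma$, then $\cH_m$ contains
$w^m(z_1/w)^k$ for every $k\ge0$.
\end{lemma}

\begin{proof}
For $h\in\cH_m$, Lemma \ref{le:vertex}(1) gives
$\delta^m\dist(h,\cP_N)=o(\delta^\sigma)$. If $m\le\sigma$, then $h$ is a
polynomial. For $h=w^m(z_1/w)^k$ we have
$\phi_ih=2^{-im}\tau_{2^i}^*(\phi_0h)$. So
$\|\phi_ih\|\le C2^{i(\sigma-m)}$ by Lemma \ref{le:vertex}(2), and this is
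summable if $m>\sigma$.
\end{proof}

The next lemma is needed only in Section 5.

\begin{lemma}\label{le:support}
Every $S\in W(\CC^n)$ supported in $\overline\T$ is a limit in $W(\CC^n)$
of functions in $C_0^\infty(\T)$.
\end{lemma}

\begin{proof}
If $S$ vanishes near the origin, use a partition of unity, translate each
piece into $\T$, and mollify.

In general, let $\psi\in C_0^\infty(\CC^n)$ equal $1$ near the origin.
Define $\Pi$ from a ball outside $\overline{\T_\infty}$. Then
$\Pi\tau_\delta^*S=0$, and \eqref{eq:in} gives
$\|\psi\tau_\delta^*S\|_{\CC^n}\le C\delta^\sigma$. Now define $\Pi'$ from
a ball $B_0\Subset\T$, and set
$$
e_\delta:=\tau_{1/\delta}^*(I-\Pi')(\psi\tau_\delta^*S).
$$
By \eqref{eq:out}, with a larger cut-off function, $e_\delta$ is bounded
in $W(\CC^n)$. It is supported in $\overline\T$ and equals $S$ near the
origin. Since it annihilates $\cP_N$, Taylor's formula gives
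$\langle e_\delta,\varphi\rangle=O(\delta^{2n+\sigma+N+1})\to0$ for every
test function $\varphi$ on $\CC^n$. Lemma \ref{le:weak} completes the
proof.
\end{proof}

\section{\bf Weak and strong extensions in Sobolev spaces}

\subsection{Solving $\db$}
We use the following result of Yao and Zhang \cite[Theorem 1]{YZ}. It is
stated there for integer $r$. As they note, it extends to real $r$ by
interpolation.

\begin{theorem}\label{th:YZ}
Let $G$ be a product of bounded domains, each planar with Lipschitz
boundary or strongly pseudoconvex with $C^2$ boundary. There are linear
operators $H_q$, bounded in $W^{r,p}(G)$ for all $r\in\RR$ and
$1<p<\infty$, such that $f=\db H_qf+H_{q+1}\db f$ for $(0,q)$-forms with
$q\ge1$.
\end{theorem}

For $0<a<b<\infty$, the map $(\zeta,w)\mapsto(\zeta w,w)$ identifies
$D\times\{a<|w|<b\}$ with $\T(a,b)$, and it is biholomorphic near the
closures. Hence $\db$ is solvable with estimates in $W(\T(a,b))$. Recall
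also that a closed form in $\cP_M$ of positive degree has a
$\db$-primitive in $\cP_{M+1}$, by the Poincar\'e lemma in the variables
$\bar x$.

\begin{theorem}\label{th:solve}
Let $r\in\RR$, $1<p<\infty$ and $1\le q\le n$. For every $\db$-closed
$(0,q)$-form $f\in W^{r,p}(\T)$ there is $u\in W^{r,p}(\T)$ with
$\db u=f$ and $\|u\|\le C\|f\|$.
\end{theorem}

\begin{proof}
Let $\|f\|=1$ and $\eps_j:=(1+j)2^{-j}$. After subtracting the closed
polynomial form of Lemma \ref{le:vertex}(3), we may assume that
$$
\|\tau_{2^{-j}}^*f\|\le C\eps_j2^{-j(\sigma+q-1)},\qquad j\ge0.
$$

\step{Solutions on shells.}
Let $A:=\T(2^{-7},1)$ and $E:=\T(2^{-7},\frac12)$. Solve
$\db U_j=\tau_{2^{-j}}^*f$ on $A$ by Theorem \ref{th:YZ}. Then
$u_j:=\tau_{2^j}^*U_j$ solves $\db u_j=f$ on $2^{-j}A$, and
$h_j:=u_{j+1}-u_j$ is closed on $2^{-j}E$. With
$F_j:=\tau_{2^{-j}}^*h_j$, we have
\begin{equation}\label{eq:shell}
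\|U_j\|_A+\|F_j\|_E\le C\eps_j2^{-j(\sigma+q-1)}.
\end{equation}
By Lemma \ref{le:vertex}(2), $\|\phi_ju_j\|\le C\eps_j$ for $j\ge1$. Hence
$$
u':=(1-\chi_0)u_0+\sum_{j\ge1}\phi_ju_j
$$
lies in $W(\T)$, and
$$
\db u'=f+\sum_{j\ge0}\db\chi_j\wedge h_j .
$$
It suffices to find $v_j$ with $\db v_j=\db\chi_j\wedge h_j$ on $\T$ and
$\|v_j\|\le C(1+j)\eps_j$. Then $u=u'-\sum v_j$ is the desired solution.

\step{The case $q\ge2$.}
Solve $\db G_j=F_j$ on $E$ with $\|G_j\|_E\le C\|F_j\|_E$, and take
$v_j:=-\tau_{2^j}^*(\db\chi\wedge G_j)$. By \eqref{eq:shell} and
Lemma \ref{le:vertex}(2), $\|v_j\|\le C\eps_j$.

\step{The case $q=1$.}
Now $F_j$ is holomorphic. Its Laurent terms $F_{j,m}:=\pi_mF_j$ extend to
$\T_\infty$ and are homogeneous of degree $m$. Let
$E':=\T(2^{-6},\frac14)$. Both $2E'$ and $\frac12E'$ lie in $E$, so by
homogeneity
$$
\|F_{j,m}\|_{E'}\le C2^{-|m|}\|F_{j,m}\|_E\le C2^{-|m|}\|F_j\|_E .
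$$
The Laurent terms of $h_j$ are $h_{j,m}=2^{jm}F_{j,m}$, and
$\phi_ih_{j,m}=2^{(j-i)m}\tau_{2^i}^*(\phi_0F_{j,m})$. By
\eqref{eq:shell} and Lemma \ref{le:vertex}(2),
\begin{equation}\label{eq:laurent}
\|\phi_ih_{j,m}\|\le C2^{-|m|}\,2^{(i-j)(\sigma-m)}\eps_j,\qquad i\ge-4.
\end{equation}
Define
$$
v_j:=\sum_{m>\sigma}\chi_jh_{j,m}-\sum_{m\le\sigma}(1-\chi_j)h_{j,m},
$$
and expand the cut-off functions by \eqref{eq:partition}. In the first sum
$i>j$, and the bounds \eqref{eq:laurent} form a convergent geometric
series in $i$. In the second sum there are $j+5$ values of $i$, and
$2^{(i-j)(\sigma-m)}\le1$ for each of them. Thus
$\|v_j\|\le C(1+j)\eps_j$. Finally $\db v_j=h_j\db\chi_j$.
\end{proof}

\begin{corollary}\label{co:modP}
Let $M\ge0$, and let $g\in W(\T)$ be a closed form of positive degree.
Then $g=\db(Q+R)$, where $Q\in\cP_{M+1}$ and
$$
\|R\|+\|\db R\|\le C_M\dist(g,\cP_M).
$$
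\end{corollary}

\begin{proof}
Let $P\in\cP_M$ be nearest to $g$. Then $\db P=\db(P-g)$ has norm at most
$C\|g-P\|$ in $W^{r-1,p}(\T)$. Since $\cP_M$ is finite-dimensional, there
is $P'\in\cP_M$ with $\db P'=\db P$ and $\|P'\|\le C\|g-P\|$. Let $Q$ be a
primitive of $P-P'$, and apply Theorem \ref{th:solve} to $g-P+P'$.
\end{proof}

\subsection{Approximation in the graph norm}

\begin{definition}
The {\em weak maximal extension} $\db$ in $W(\T)$ has as its domain the
space $\cD^q$ of $(0,q)$-forms $f\in W(\T)$ with $\db f\in W(\T)$, normed
by $\|f\|+\|\db f\|$. The {\em strong maximal extension} $\db_s$ is its
restriction to the closure $\cD_s^q$ of $C^\infty_{0,q}(\overline\T)$ in
$\cD^q$.
\end{definition}

The space $\cD^q$ is reflexive, so Lemma \ref{le:weak} applies to it.

\begin{lemma}\label{le:Friedrichs}
If $f\in\cD^q$ equals a polynomial form near the origin, then
$f\in\cD_s^q$.
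\end{lemma}

\begin{proof}
This is the argument of Friedrichs. Subtract the polynomial and use a
partition of unity. We may then assume that $f$ is supported well inside a
small ball that either lies in $\T$, or in which $\T$ is the region above
a Lipschitz graph. Extend $f$ and $\db f$ to elements $\tilde f$,
$\tilde g$ of $W(\CC^n)$ supported in that ball. Take mollifiers
$\rho_\eps$ supported in a narrow cone, so that the convolutions on $\T$
involve only values in $\T$. Then
$\db(\tilde f*\rho_\eps)=\tilde g*\rho_\eps$ on $\T$, and
$\tilde f*\rho_\eps\to f$ in $\cD^q$.
\end{proof}

\begin{proposition}\label{prop:dense}
We have $\cD^q=\cD_s^q$ for $q\ge1$. The span of $\cD_s^0$ and the spaces
$\cH_m$ with $\sigma<m<\sigma+1$ is dense in $\cD^0$.
\end{proposition}

\begin{proof}
Let $f\in\cD^q$ and $F:=\tau_\delta^*f$. The constants below depend on
$f$, but not on $\delta$. By Lemma \ref{le:vertex}(1) for $\db f$ and
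Corollary \ref{co:modP}, we have $\db F=\db(Q+R)$ with $Q\in\cP_{N+1}$ and
$$
\|R\|+\|\db R\|\le C\delta^{\sigma+q+1}.
$$
(For $q=n$ take $Q=R=0$.) The form $K:=F-Q-R$ is closed, and
$\dist(K,\cP_{N+1})\le C\delta^{\sigma+q}$ by Lemma \ref{le:vertex}(1) for
$f$.

\step{Forms.}
Let $q\ge1$. By Corollary \ref{co:modP} again, $K=\db(Q'+U)$ with $Q'$
polynomial and $\|U\|+\|\db U\|\le C\delta^{\sigma+q}$. Set
$$
e_\delta:=\tau_{1/\delta}^*\bigl(\chi R+\db(\chi U)\bigr),
\quad\text{so that}\quad \db e_\delta=\tau_{1/\delta}^*\db(\chi R).
$$
By Lemma \ref{le:vertex}(2), $e_\delta$ is bounded in $\cD^q$. It vanishes
for $|w|>\delta$, and $f-e_\delta$ is a polynomial form near the origin.
By Lemmas \ref{le:Friedrichs} and \ref{le:weak}, $f\in\cD_s^q$.

\step{Functions.}
Let $q=0$, and let $Y$ be the closed span of $\cD_s^0$ and all the
$\cH_m$. As before, $e_\delta:=\tau_{1/\delta}^*(\chi R)$ is bounded in
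$\cD^0$ and vanishes for $|w|>\delta$. By Lemma \ref{le:Friedrichs},
$$
f-e_\delta-\tau_{1/\delta}^*(\chi K)\in\cD_s^0 .
$$
The holomorphic function $K$ is the limit in $W(\T)$ of the Fej\'er means
of $\sum\pi_mK$, and $\pi_mK\in\cH_m$. For $h\in\cH_m$, the function
$\tau_{1/\delta}^*(\chi h)-\delta^{-m}h$ vanishes near the origin, so it
lies in $\cD_s^0$. Hence $\tau_{1/\delta}^*(\chi K)\in Y$. By
Lemma \ref{le:weak}, $f\in Y$.

It remains to discard the other values of $m$. If $m\le\sigma$, then
$\cH_m\subset\cD_s^0$ by Lemma \ref{le:homog}. If $m\ge\sigma+1$ and
$h\in\cH_m$, then $\chi_jh=2^{-jm}\tau_{2^j}^*(\chi h)$, and
Lemma \ref{le:vertex}(2) gives
$$
\|\chi_jh\|+\|\db(\chi_jh)\|\le C2^{j(\sigma+1-m)}\le C .
$$
Since $h-\chi_jh\in\cD_s^0$, Lemma \ref{le:weak} shows that $h\in\cD_s^0$.
\end{proof}

If there is an integer between $\sigma$ and $\sigma+1$, then the
corresponding Laurent coefficient at the origin is continuous in the graph
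norm.

\begin{proposition}\label{prop:residue}
Let $m$ be an integer with $\sigma<m<\sigma+1$. Then
$$
\Lambda u:=\lim_{t\to0}t^{-m}\tau_t^*\pi_mu
$$
defines a bounded projection of $\cD^0$ onto $\cH_m$, and
$\Lambda(\cD_s^0)\subset\cQ_m$.
\end{proposition}

\begin{proof}
Let $v:=\pi_mu$, and let $P$ be the polynomial form that
Lemma \ref{le:vertex}(3) assigns to $\db u$. The coefficients of $P$ have
degree less than $m$, so $\pi_mP=0$. Therefore
\begin{equation}\label{eq:decay}
\|\tau_t^*\db v\|\le C(1+|\log t|)\,t^{\sigma+1}\|\db u\|.
\end{equation}
Let $Z:=\sum x_k\partial/\partial x_k$, and let
$\iota(\sum g_kd\bar x_k):=\sum\bar x_kg_k$. Since $(Z-\bar Z)v=mv$, we
have $(Z+\bar Z)v=mv+2\iota\db v$. Hence
$$
\frac{d}{dt}\bigl(t^{-m}\tau_t^*v\bigr)=2t^{-m-1}\,\iota(\tau_t^*\db v).
$$
By \eqref{eq:decay} and $m<\sigma+1$, the right side is integrable over
$(0,1)$ with values in $W(\T)$. So the limit exists, and
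$\|\Lambda u\|\le C(\|u\|+\|\db u\|)$. By \eqref{eq:decay} again,
$\Lambda u$ is holomorphic. Since $\pi_m\Lambda u=\Lambda u$, it lies in
$\cH_m$. Clearly $\Lambda$ is the identity on $\cH_m$.

If $u$ is smooth, then so is $v$. The Taylor series of $v$ contains only
monomials $x^\alpha\bar x^\beta$ with $|\alpha|-|\beta|=m$, and these have
degree $m+2|\beta|$. Hence $\Lambda u\in\cQ_m$. The space $\cQ_m$ is
finite-dimensional, so this extends to $u\in\cD_s^0$.
\end{proof}

\begin{theorem}\label{th:WS}
Let $r\in\RR$ and $1<p<\infty$. The maximal extensions in $W^{r,p}(\T)$
have the following properties.
\begin{enumerate}
\item On $(0,q)$-forms with $q\ge1$, $\db=\db_s$.
\item On functions, $\db=\db_s$ if and only if $r-2n/p\in\ZZ$. Otherwise,
with $m=\lceil r-2n/p\rceil$,
$$
\Dom(\db)/\Dom(\db_s)\cong\cH_m/\cQ_m ,
$$
and this space is infinite-dimensional.
\item In all cases, the range of $\db_s$ on $(0,q-1)$-forms is the space
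of all closed $(0,q)$-forms in $W^{r,p}(\T)$, $1\le q\le n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{prop:dense} gives (1), and also (2) when $\sigma\in\ZZ$.
Let $\sigma\notin\ZZ$ and $m=\lceil\sigma\rceil$. The bounded operator
$I-\Lambda$ maps $\cD_s^0+\cH_m$ into $\cD_s^0$. By density,
\begin{equation}\label{eq:split}
u-\Lambda u\in\cD_s^0\qquad\text{for all }u\in\cD^0 .
\end{equation}
Thus $\cD_s^0=\Lambda^{-1}(\cQ_m)$, and $\Lambda$ induces the isomorphism
in (2). The quotient is infinite-dimensional by Lemma \ref{le:homog}.
Since $\db\Lambda u=0$, \eqref{eq:split} also shows that $\db$ and $\db_s$
have the same range. So (3) follows from Theorem \ref{th:solve}.
\end{proof}

\begin{corollary}
On the Hartogs triangle in $\CC^2$, we have $\db=\db_s$ in $W^{r,2}$ if
and only if $r\in\ZZ$. For $1<p<\infty$, we have $\db=\db_s$ in $L^p$ if
and only if $p\in\{\frac43,2,4\}$.
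\end{corollary}

For example, if $2<p<4$, then $1/w$ lies in $L^p(\T)$ but not in
$\Dom(\db_s)$.

\section{\bf Weak and strong extensions on pseudoconvex domains}

In this section $\Omega\subset\CC^n$ is a bounded domain, $\|\cdot\|$ is
the norm of $L^2(\Omega)$, and $\db$, $\db_s$ are the maximal extensions
in $L^2(\Omega)$. We write $\cH(\Omega)$ for the Bergman space.

\subsection{Reduction to the Bergman space}

\begin{proposition}\label{prop:core}
Let $\Omega$ be pseudoconvex and $0\le q\le n$. The forms $h\omega$, with
$h\in\cH(\Omega)$ and $\omega\in C^\infty_{0,q}(\overline\Omega)$, span a
dense subspace of $\Dom(\db)\cap L^2_{0,q}(\Omega)$ in the graph norm.
\end{proposition}

\begin{proof}
Let $Y^q$ be the closure of this span. It is stable under multiplication
by smooth functions, and $\db Y^{q-1}\subset Y^q$. We argue by induction
on $q$.

\step{Closed forms.}
Every closed form in $L^2_{0,q}(\Omega)$ lies in $Y^q$. For $q=0$ this
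holds by definition. For $q\ge1$ the form equals $\db u$ by H\"ormander's
theorem, and $u\in Y^{q-1}$ by the induction hypothesis.

\step{General forms.}
Let $f\in\Dom(\db)$ have degree $q<n$. Take a smooth partition of unity
$\psi_a(x)=\psi((x-a)/\delta)$, $a\in\delta\ZZ^{2n}$, where $\psi$ has
compact support. Set $\varphi_a(x):=|x-a|^2/\delta^2$. By H\"ormander's
weighted estimate \cite[Lemma 4.4.1]{H90}, there is a form $R_a$ on
$\Omega$ with $\db R_a=\db f$ and
$$
\int_\Omega|R_a|^2e^{-\varphi_a}
\le C\delta^2\int_\Omega|\db f|^2e^{-\varphi_a},
$$
where $C$ depends only on $n$. Since $\Omega$ is bounded,
$R_a\in L^2(\Omega)$. Moreover, $\varphi_a\le C$ on $\supp\psi_a$ and
$\sum_ae^{-\varphi_a}\le C$, uniformly in $\delta$. Hence
$$
\sum_a\int_{\Omega\cap\supp\psi_a}|R_a|^2\le C\delta^2\|\db f\|^2 .
$$
Let $e_\delta:=\sum_a\psi_aR_a$, which is a finite sum on $\Omega$. Then
$\db e_\delta=\db f+\sum_a\db\psi_a\wedge R_a$. The supports have bounded
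overlap and $|\db\psi_a|\le C/\delta$, so
$$
\|e_\delta\|\le C\delta\|\db f\|,\qquad\|\db e_\delta\|\le C\|\db f\|.
$$
Each $f-R_a$ is closed, and therefore
$f-e_\delta=\sum_a\psi_a(f-R_a)\in Y^q$. By Lemma \ref{le:weak},
$f\in Y^q$.
\end{proof}

\begin{theorem}\label{th:criterion}
On a bounded pseudoconvex domain $\Omega\subset\CC^n$, the following are
equivalent:
\begin{enumerate}
\item $\db=\db_s$ in all degrees;
\item $\Ker(\db_s)=\cH(\Omega)$ on functions;
\item $\Dom(\db_s)$ contains a dense subset of $\cH(\Omega)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (3). Since $\Ker(\db_s)$ is closed, (3) implies (2).
If (2) holds, then $\Dom(\db_s)$ contains all the forms $h\omega$ of
Proposition \ref{prop:core}, and (1) follows.
\end{proof}

For the Hartogs triangle, (2) is \cite[Proposition 3.6]{BFLS}. So the main
theorem of \cite{BFLS} follows from that proposition, without the
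extension theorem or Serre duality.

\begin{corollary}
We have $\db=\db_s$ on every bounded pseudoconvex domain on which
polynomials are dense in the Bergman space, in particular on every bounded
pseudoconvex complete Reinhardt domain. If $\db=\db_s$ on two bounded
pseudoconvex domains, then $\db=\db_s$ on their product.
\end{corollary}

\begin{proof}
The first claim is immediate. For the second, the functions
$h_1\otimes h_2$ span a dense subspace of the Bergman space of the
product. They are approximated in the graph norm by tensor products of
smooth approximations to $h_1$ and $h_2$.
\end{proof}

\subsection{An obstruction}
Given real numbers $\lambda_1,\dots,\lambda_n\ge1$, set
$|\lambda|:=\sum\lambda_k$ and
$\Phi_t(x):=(e^{\lambda_1t}x_1,\dots,e^{\lambda_nt}x_n)$ for $t\in\CC$.

\begin{lemma}\label{le:obstruction}
Let $U\subset\Omega$ be a nonempty open set with $\Phi_t(U)\subset U$ for
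$\operatorname{Re}t\le0$. Suppose that $0\ne h\in\cH(\Omega)$ satisfies
$h\circ\Phi_t=e^{mt}h$ on $U$ for these $t$, where $m$ is real and
$m+|\lambda|<1$. Then $h\notin\Dom(\db_s)$.
\end{lemma}

\begin{proof}
For $u\in C^\infty(\overline\Omega)$, let
$$
L(t):=e^{-mt}\int_U(u\circ\Phi_t)\,\bar h\,dV .
$$
For imaginary $t$, the map $\Phi_t$ preserves $U$ and $dV$. A change of
variables then shows that $L$ depends only on $\operatorname{Re}t$. So for
real $t<0$,
$$
L'(t)=2\frac{\partial L}{\partial\bar t}
=2e^{-mt}\int_U\Bigl(\sum_k\lambda_k\bar x_k
\frac{\partial u}{\partial\bar x_k}\Bigr)\circ\Phi_t\cdot\bar h\,dV .
$$
We have $|\Phi_t(x)|\le Ce^t$ on $U$, and the real Jacobian of $\Phi_t$ is
$e^{2|\lambda|t}$. By the Schwarz inequality,
$|L'(t)|\le Ce^{(1-m-|\lambda|)t}\|\db u\|$, which is integrable over
$(-\infty,0)$. Since $m<0$ and $u$ is bounded, $L(t)\to0$ as
$t\to-\infty$. Therefore
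$$
\Bigl|\int_Uu\,\bar h\,dV\Bigr|\le C\|\db u\| .
$$
This inequality extends to $u\in\Dom(\db_s)$, and it fails for $u=h$.
\end{proof}

\subsection{Generalized Hartogs triangles}

\begin{theorem}\label{th:gamma}
Let $\gamma>0$ and
$\T_\gamma:=\{(z,w)\in\CC^2\mid|z|^\gamma<|w|<1\}$. Then $\db=\db_s$ in
$L^2(\T_\gamma)$ if and only if $\gamma$ or $1/\gamma$ is an integer.
\end{theorem}

\begin{proof}
Let $(\lambda_1,\lambda_2):=(1/\gamma,1)$ if $\gamma\le1$, and
$(\lambda_1,\lambda_2):=(1,\gamma)$ if $\gamma>1$. Then
$\Phi_t(\T_\gamma)\subset\T_\gamma$ for $\operatorname{Re}t\le0$. The
Bergman space has an orthogonal basis consisting of the monomials
$h=z^aw^b$ with $a\ge0$ and
$$
\mu:=\lambda_1(a+1)+\lambda_2(b+1)>0 .
$$
In the notation of Lemma \ref{le:obstruction}, $\mu=m+|\lambda|$.

Suppose that neither $\gamma$ nor $1/\gamma$ is an integer. Take
$(a,b)=(0,-1-\lfloor1/\gamma\rfloor)$ if $\gamma<1$, and
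$(a,b)=(\lfloor\gamma\rfloor,-2)$ if $\gamma>1$. Then $0<\mu<1$, and
Lemma \ref{le:obstruction} gives $h\notin\Dom(\db_s)$.

Otherwise $\mu\ge1$ for every monomial in the basis. Those with $b\ge0$
are smooth. Let $b<0$. In polar coordinates, the integral of $|h|^2$ over
$\T_\gamma\cap\{|x|<\delta\}$ is $O(\delta^{2\mu})$, except that it is
$O(\delta^{2a+2}|\log\delta|)$ if $\gamma>1$ and $b=-1$. In either case it
is $O(\delta^2|\log\delta|)$.

Let $\eta_j(x):=\eta(2^j|x|)$, where $\eta$ is smooth, $\eta=1$ on
$[0,\frac12]$ and $\eta=0$ on $[1,\infty)$. Then
$\|h\db\eta_j\|^2\le Cj$, and the forms $h\db\eta_j$ are mutually
orthogonal. Set
$$
S_J:=\sum_{j=J}^{J^2}\frac1j,\qquad
\theta_J:=\frac1{S_J}\sum_{j=J}^{J^2}\frac{\eta_j}{j}.
$$
Then $\|h\db\theta_J\|^2\le C/S_J\to0$ and $\|\theta_Jh\|\to0$ as
$J\to\infty$. Since $(1-\theta_J)h$ is smooth near
$\overline{\T_\gamma}$, we obtain $h\in\Dom(\db_s)$. Now apply
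Theorem \ref{th:criterion}.
\end{proof}

\subsection{A chord-arc domain}
Recall that a domain is {\em uniform} if any two of its points $x,x'$ are
joined in it by a curve of length at most $C|x-x'|$, such that for each
point $y$ of the curve, $\min\{|y-x|,|y-x'|\}$ is at most $C$ times the
distance from $y$ to the boundary. A boundary in $\CC^n$ is
{\em Ahlfors-David regular} if its part in any ball centered on it, of
radius $t$ less than its diameter, has $(2n-1)$-dimensional measure
comparable to $t^{2n-1}$.

\begin{theorem}\label{th:chordarc}
There is a bounded pseudoconvex domain $\Omega\subset\CC^3$ such that
$\Omega$ and $\CC^3\setminus\overline\Omega$ are uniform, their common
boundary is Ahlfors-David regular, and $\db\ne\db_s$ in $L^2(\Omega)$.
\end{theorem}

\begin{proof}
Let $B$ be the unit ball in $\CC^2$, let $V:=\{w_1^2=w_2^3\}$, and let
$G:=B\setminus V$. Define
$$
d(w):=\min\{\dist(w,V),1-|w|\},\qquad
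\Omega:=\{(z,w)\in\CC\times\CC^2\mid|z|<d(w)\}.
$$
On the pseudoconvex domain $G$, the function $d$ is the distance to the
boundary. So $-\log d$ is plurisubharmonic, and $\Omega$ is pseudoconvex.

\step{The extensions differ.}
Let $h:=zw_2/(w_1^2-w_2^3)^2$. The smaller of the two numbers
$|w_1\pm w_2^{3/2}|$ is at least $d(w)$, and the larger is at least
$\max\{|w_1|,|w_2|^{3/2}\}$. Integrating first in $z$ and then in $w_1$,
we get
$$
\|h\|^2\le C\int_B\frac{|w_2|^2\,dV}{\max\{|w_1|,|w_2|^{3/2}\}^4}
\le C\int_{|w_2|<1}\frac{dA}{|w_2|}<\infty .
$$
Let
$$
U:=\bigl\{|z|<\tfrac18|w_2|^{3/2},\ |w_1|<\tfrac12|w_2|^{3/2},\
|w_2|<\tfrac12\bigr\}.
$$
If $(z,w)\in U$ and $|w'-w|<\frac18|w_2|^{3/2}$, then $w'\in B$ and
$|w_1'|<\frac58|w_2|^{3/2}<|w_2'|^{3/2}$, so $w'\in G$. Hence
$U\subset\Omega$. Lemma \ref{le:obstruction} applies with
$\lambda=(\frac32,\frac32,1)$ and $m=-\frac72$, because
$m+|\lambda|=\frac12$. Thus $h\notin\Dom(\db_s)$.

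\step{The base is uniform.}
We use a theorem of V\"ais\"al\"a \cite[Section 5]{Va}: if a closed nowhere
dense subset of Euclidean space has uniform complement, then removing it
from any uniform domain leaves a uniform domain. The set $V\cap B$ is
covered by four Lipschitz graphs $\{w_1=\varphi(w_2)\}$, obtained by
extending the branches of $w_2^{3/2}$ from two half discs. The complement
of each graph is bi-Lipschitz equivalent to
$(\CC\setminus\{0\})\times\CC$, and so is uniform. Removing the four graphs
from $B$ leaves a uniform domain that is dense in $G$. Hence $G$ is
uniform.

\step{Both sides are uniform.}
The function $\rho:=d(w)-|z|$ is $\sqrt2$-Lipschitz. It is positive on
$\Omega$ and negative on the exterior, and its zero set is the boundary of
both. So the distance to $b\Omega$ is at least $|\rho|/\sqrt2$. Let
$x=(z,w)$, $x'=(z',w')$ and $\ell:=|x-x'|$.

Suppose that $x,x'\in\Omega$. Moving $z$ radially toward $0$ increases
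$\rho$ at unit speed. If $|z|\ge3\ell$, move $z$ and $z'$ inward by
$2\ell$. The new points are at most $\ell$ apart, and $\rho\ge\ell$ on the
segment between them. If $|z|<3\ell$, move to $(0,w)$ and $(0,w')$, and
join these by a uniform curve of $G$. At a point $y=(0,\omega)$ of this
curve,
$$
|y-x|\le d(w)+|\omega-w|\le d(\omega)+2|\omega-w|,
$$
and likewise for $x'$. So $\min\{|y-x|,|y-x'|\}\le Cd(\omega)=C\rho(y)$.

Suppose that $x,x'$ lie in the exterior. Move $z$ and $z'$ radially
outward by $3\ell$, which decreases $\rho$ at unit speed. Join the new
first coordinates by a path of length at most $C\ell$ outside the open
disc of radius $|z|+2\ell$ about $0$, while moving linearly from $w$ to
$w'$. On this path $\rho\le-\ell$.

\step{Regularity of the boundary.}
Apart from a subset of $\{z=0\}$, which has $5$-dimensional measure zero,
$b\Omega$ is parametrized by $(\theta,w)\mapsto(d(w)e^{i\theta},w)$,
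$w\in G$. The Jacobian is at most $\sqrt2\,d(w)$. A circle meets a ball of
radius $t$ in an arc of length at most $2\pi t$, so the area formula gives
the upper bound $Ct^5$.

By uniformity, a ball of radius $t$ centered on $b\Omega$ contains a ball
of radius $ct$ on each side of $b\Omega$. Projecting along the line
through their centers gives the lower bound.
\end{proof}

\section{\bf Dolbeault cohomology on the annulus}

In this section $\T$ is the Hartogs triangle in $\CC^2$. For an open set
$U$, let $H^{0,1}_{W^{r,p}}(U)$ be the space of closed $(0,1)$-forms in
$W^{r,p}(U)$, modulo those of the form $\db u$ with $u\in W^{r,p}(U)$.

Let $\Omega_1\supset\overline\T$ be a bounded domain with
$H^{0,1}_{W^{r,p}}(\Omega_1)=0$. For $W^{r,p}=L^2$ this holds whenever
$\Omega_1$ is pseudoconvex. By Theorem \ref{th:YZ}, it holds for all $r$
and $p$ if $\Omega_1$ is a ball or a bidisc.

\begin{theorem}\label{th:annulus}
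Let $r\in\RR$, $1<p<\infty$ and $\Omega=\Omega_1\setminus\overline\T$. Let
$K$ be the kernel of $\db_s$ on functions in $W^{1-r,p'}(\T)$. Then
$H^{0,1}_{W^{r,p}}(\Omega)$ is Hausdorff and isomorphic to the dual space
$K'$. If $r-4/p\in\ZZ$, then $K$ consists of all holomorphic functions in
$W^{1-r,p'}(\T)$.
\end{theorem}

\begin{proof}
The last claim follows from Theorem \ref{th:WS}(2), since
$1-r-4/p'=-3-(r-4/p)$.

\step{Solving $\db$ with support in $\overline\T$.}
Let $X$ be the space of elements of $W^{r-1,p}(\CC^2)$ supported in
$\overline\T$. By Lemma \ref{le:support}, $X$ is the closure of
$C_0^\infty(\T)$. Hence it is the dual of $Y:=W^{1-r,p'}(\T)$. Identify a
$(0,2)$-form with its coefficient. We claim that for $S\in X$,
\begin{equation}\label{eq:support}
S|_K=0\quad\Longleftrightarrow\quad
S=\db g\ \text{ on }\CC^2\text{ for some }g\in X_{0,1}.
\end{equation}
If $S=\db g$, then $|\langle S,\varphi\rangle|\le C\|\db\varphi\|_Y$ for
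smooth $\varphi$, and so $S|_K=0$. Conversely, $\db_s$ has closed range in
$Y$ by Theorem \ref{th:WS}(3). So if $S|_K=0$, then
$\db\varphi\mapsto\langle S,\varphi\rangle$ is a bounded functional on this
range. The Hahn-Banach theorem provides $g$.

\step{The map into $K'$.}
Let $\eta\in C_0^\infty(\Omega_1)$ equal $1$ near $\overline\T$. Given a
closed $(0,1)$-form $f\in W^{r,p}(\Omega)$, choose an extension
$\tilde f\in W^{r,p}(\CC^2)$. Then $S_f:=\eta\db\tilde f$ lies in $X$ and
equals $\db\tilde f$ on $\Omega_1$. Set $\ell_f:=S_f|_K$.

Suppose that $f=\db u$ with $u\in W^{r,p}(\Omega)$, and let $\tilde u$ be
an extension of $u$. Then $g:=\eta(\tilde f-\db\tilde u)$ lies in
$X_{0,1}$ and $\db g=S_f$. By \eqref{eq:support}, $\ell_f=0$. The case
$f=0$ shows that $\ell_f$ does not depend on the extension. Thus
$f\mapsto\ell_f$ is a bounded linear map that vanishes on exact forms.

\step{Its kernel and range.}
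Let $\mathcal B$ be the Bochner-Martinelli-Koppelman operator on $\CC^2$.
It maps compactly supported forms in $W^{r-1,p}$ into
$W^{r,p}_{\rm loc}$, and $g=\db\mathcal Bg+\mathcal B\db g$ for such
forms.

Suppose that $\ell_f=0$, and write $S_f=\db g$ with $g\in X_{0,1}$. The
form $\tilde f-\mathcal BS_f\in W^{r,p}(\Omega_1)$ is closed, so it equals
$\db v$ for some $v\in W^{r,p}(\Omega_1)$. On $\Omega$ we have $g=0$, and
hence $\mathcal BS_f=-\db\mathcal Bg$. Therefore $f=\db(v-\mathcal Bg)$ is
exact.

Finally, any $\ell\in K'$ extends to some $S\in X$. The form
$f:=\mathcal BS|_\Omega$ is closed and satisfies $\ell_f=\ell$. So the
exact forms are the kernel of a bounded surjection onto $K'$.
\end{proof}

The case $r=1$, $p=2$ recovers \cite[Theorem 4.3]{BFLS}. The case $r=0$,
$p=2$ solves the Dollar Bill problem.

\begin{corollary}
Let $\Omega_1\supset\overline\T$ be a bounded pseudoconvex domain in
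$\CC^2$. Then $\db$ has closed range from functions to $(0,1)$-forms in
$L^2(\Omega_1\setminus\overline\T)$. The group
$H^{0,1}_{L^2}(\Omega_1\setminus\overline\T)$ is isomorphic to the dual of
the space of holomorphic functions in $W^{1,2}(\T)$.
\end{corollary}

\section{\bf Some open questions}

The domain of Theorem \ref{th:chordarc} is built over a singular curve in
$\CC^2$, so the construction needs three variables.

\begin{problem}
Let $\Omega\subset\CC^2$ be a bounded pseudoconvex domain with the
geometric properties listed in Theorem \ref{th:chordarc}. Is $\db=\db_s$
in $L^2(\Omega)$?
\end{problem}

By Theorem \ref{th:criterion}, this is a question about the Bergman space
alone.

On $\T_\gamma$ with $\gamma$ rational, the equation $\db u=f$ is solvable
in $L^p$ by \cite{KN}. The method of Section 3 does not apply when
$\gamma\ne1$, because $\T_\gamma$ is then not a truncated cone.

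\begin{problem}
For which $\gamma$, $r$ and $p$ does $\db$ have closed range in
$W^{r,p}(\T_\gamma)$, and when does it equal $\db_s$?
\end{problem}

We have not treated the exponents $p=1$ and $p=\infty$. Problems 3 and 4
of \cite{BFLS}, on the de Rham complex and on the spectrum of the
$\db$-Neumann operator, are not addressed here either.

\end{document}
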